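\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\def\G{\Gamma}
\def\Z{\mathbb{Z}}
\def\GG{\mathcal{G}}
\def\MRS{\mathrm{MRS}}

\begin{document}

\title[Magic rectangle sets with empty cells]{The existence of magic rectangle sets with empty cells over finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be an abelian group of order $nkc$. A magic rectangle set $\MRS_\G(m,n;s,k;c)$ consists of $c$ partially filled arrays of size $m\times n$ such that:
(a) there are $s$ entries in every row and $k$ entries in every column;
(b) every element of $\G$ is used exactly once;
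(c) all the rows have the same sum, and so do all the columns.
We solve the existence problem for these sets, which was introduced by Morini and Pellegrini, for all parameters and all finite abelian groups. If $ms=nk$, $2\leq s\leq n$ and $2\leq k\leq m$, such a set exists precisely in the following cases:
(1) $s$ and $k$ are even;
(2) $s,k\geq 3$ and the Sylow $2$-subgroup of $\G$ is trivial or noncyclic;
(3) one of $s,k$ is $2$, the other is odd and at least $5$, and $\G$ has a cyclic direct summand of order $2^t\geq 2$ with $2^{t+1}$ dividing $nk$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An array is \emph{partially filled} if its cells are not all required to contain an entry. The following class of partially filled arrays, in which the entries run over a whole group, was considered by Morini and Pellegrini in \cite{MP1,MP2}. All our groups are finite, abelian and written additively.

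\begin{defi}\label{def:MRS}
Let $\G$ be a group of order $nkc$. A \emph{magic rectangle set} $\MRS_\G(m,n;s,k;c)$ is a collection of $c$ partially filled $m\times n$ arrays with entries in $\G$ such that:
\begin{itemize}
\item[(a)] in each array, there are $s$ entries in every row and $k$ entries in every column;
\item[(b)] every element of $\G$ occurs exactly once in the whole collection;
\item[(c)] there are $\omega,\delta\in\G$ such that, in each array, every row has sum $\omega$ and every column has sum $\delta$.
\end{itemize}
\end{defi}

Counting the entries gives $ms=nk$, and clearly $s\leq n$ and $k\leq m$. If $s=1$ or $k=1$, then $\G$ is trivial. So we always assume that
\begin{equation}\label{eq:adm}
ms=nk,\qquad 2\leq s\leq n,\qquad 2\leq k\leq m.
\end{equation}
We write $\MRS_\G(a,b;c)$ for an $\MRS_\G(a,b;b,a;c)$, whose arrays have no empty cells, and $\MRS^{\square}_\G(e;d;c)$ for an $\MRS_\G(e,e;d,d;c)$, whose arrays are square. We denote by $\GG$ the class of groups whose Sylow $2$-subgroup is trivial or noncyclic.

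The corresponding problem for consecutive integers is well understood. Froncek introduced magic rectangle sets in order to schedule incomplete tournaments and settled their existence (see \cite{F}). Empty cells were allowed by Khodkar and Leach \cite{KL}, and the integer problem with empty cells was solved in \cite{MP1}. Over groups, Evans \cite{E} studied single rectangles with entries in a cyclic group. Cichacz and Hinc \cite{CH} passed to sets of rectangles over arbitrary abelian groups. After further work of Cichacz \cite{C2}, their existence conjecture was proved by Yu, Feng and Liu.

\begin{thm}[{\cite{YFL}}]\label{thm:YFL}
Let $a,b\geq 2$ and let $\G$ be a group of order $abc$. There exists an $\MRS_\G(a,b;c)$ if and only if either $a$ and $b$ are both even, or $a,b\geq 3$ and $\G\in\GG$.
\end{thm}

When empty cells are allowed, the closest earlier work is \cite{MP1,MP2}, where sets are constructed for several families of parameters and groups. In this paper we give the complete solution.

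In Section \ref{sec:nec} we derive the necessary conditions. Section \ref{sec:red} contains the tools that reduce most of the problem to square arrays, and these arrays are built in Section \ref{sec:square}. In Section \ref{sec:two} we deal with the remaining family, where the columns have two entries and the rows have an odd number of entries. Together, these sections give the following result, which is proved in Section \ref{sec:conc}.

\begin{thm}\label{thm:main}
Let $m,n,s,k$ satisfy \eqref{eq:adm}, let $c\geq 1$, and let $\G$ be an abelian group of order $nkc$. There exists an $\MRS_\G(m,n;s,k;c)$ if and only if we are in one of the following cases:
\begin{itemize}
\item[(1)] $s$ and $k$ are both even;
\item[(2)] $s,k\geq 3$ and $\G\in\GG$;
\item[(3)] one of $s,k$ is $2$, the other is odd and at least $5$, and $\G$ has a cyclic direct summand of order $2^t\geq 2$ such that $2^{t+1}$ divides $nk$.
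\end{itemize}
\end{thm}

Case (3) has no counterpart in Theorem \ref{thm:YFL}, and it cannot be expressed in terms of the number of involutions of $\G$. For instance, the groups $\Z_5\oplus\Z_2\oplus\Z_8$ and $\Z_5\oplus\Z_4\oplus\Z_4$ both have order $80$ and three involutions, but an $\MRS_\G(4,10;5,2;4)$ exists only for the first one.

The proof relies on two earlier results: Theorem \ref{thm:YFL}, which is used only when $s,k\geq 3$ are coprime, and a classical theorem of M.~Hall, recalled in Section \ref{sec:red}.

\section{Necessary conditions}\label{sec:nec}

Transposing all the arrays interchanges $(m,s,\omega)$ with $(n,k,\delta)$. We use this symmetry freely. We also recall that the sum of all the elements of a group is $0$ if the group belongs to $\GG$, and is its unique involution otherwise. The first condition is well known (compare \cite{CH}).

\begin{prop}\label{prop:nec1}
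If an $\MRS_\G(m,n;s,k;c)$ exists and $s$ or $k$ is odd, then $\G\in\GG$.
\end{prop}

\begin{proof}
We may assume that $s$ is odd. The sum of all the elements of $\G$ is $mc\,\omega$. Since $mc=|\G|/s$ is a multiple of the order of the Sylow $2$-subgroup of $\G$, the element $mc\,\omega$ has odd order. Hence it is not an involution.
\end{proof}

Two further obstructions appear when $k=2$. In this case, for every $x\in\G$, the column containing $x$ is $\{x,\delta-x\}$. In particular, $x$ and $\delta-x$ are distinct and lie in different rows.

\begin{prop}\label{prop:nec2}
Suppose that an $\MRS_\G(m,n;s,2;c)$ exists and that $s$ is odd. Then:
\begin{itemize}
\item[(1)] $s\neq 3$;
\item[(2)] $\G$ has a cyclic direct summand of order $2^t\geq 2$ such that $2^{t+1}$ divides $m$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $s=3$ and consider the row containing $\omega-\delta$. Its other two entries have sum $\delta$, so they are of the form $x$ and $\delta-x$. This is impossible.

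(2) Since $x\neq\delta-x$ for all $x\in\G$, we have $\delta\notin 2\G$. As $s$ is odd, the element $\eta=s\delta-2\omega$ is not in $2\G$ either. From $ms=2n$ we see that $m$ is even. Adding the entries of one array by rows and by columns gives $m\omega=n\delta$, that is,
$$\frac m2\,\eta=0.$$
Write $\G$ as a direct sum of cyclic groups of prime power order. Since $\eta\notin2\G$, there is a summand of order $2^t\geq 2$ that is generated by the corresponding component of $\eta$. Hence $2^t$ divides $m/2$.
\end{proof}

\section{Reduction to square arrays}\label{sec:red}

We begin with two ways of assembling small arrays into larger ones. Constructions of this kind are standard, and reductions governed by $\gcd(s,k)$ are also used in \cite{MP1}.

\begin{lem}\label{lem:glue}
Let $u,w$ be positive integers.
\begin{itemize}
\item[(1)] If an $\MRS_\G(m,n;s,k;uc)$ exists, then so does an $\MRS_\G(um,un;s,k;c)$.
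\item[(2)] If an $\MRS_\G(m,n;s,k;uwc)$ exists, then so does an $\MRS_\G(um,wn;ws,uk;c)$.
\end{itemize}
\end{lem}

\begin{proof}
Split the given arrays into $c$ families of equal size. For (1), place the $u$ arrays of each family along the diagonal of a block array and leave the other blocks empty. For (2), use the $uw$ arrays of each family as the blocks of a $u\times w$ block array. The new row sums are $w\omega$ and the new column sums are $u\delta$.
\end{proof}

Our square arrays are filled one diagonal at a time, each diagonal taking its entries from one coset of a subgroup. When a group $E$ acts on a set $Y$, we write $y+v$ for the image of $y\in Y$ under $v\in E$.

\begin{lem}\label{lem:diag}
Let $\G$ be a group of order $dec$ and let $H$ be a subgroup of index $d$. Let $E$ be a group of order $e$ acting freely on a set $Y$, and let $v_1,\ldots,v_d$ be distinct elements of $E$. Suppose that there are bijections $f_1,\ldots,f_d\colon Y\to H$ such that both
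\begin{equation}\label{eq:two}
\sum_{i=1}^d f_i(y)\qquad\text{and}\qquad \sum_{i=1}^d f_i(y+v_i)
\end{equation}
are independent of $y\in Y$. Then there exists an $\MRS^{\square}_\G(e;d;c)$.
\end{lem}

\begin{proof}
Let $g_1,\ldots,g_d$ be representatives of the cosets of $H$. Since $|Y|=ec$, the group $E$ has $c$ orbits on $Y$, each of size $e$. For each orbit, take an array whose rows and columns are indexed by that orbit. For every $y\in Y$ and every $i$, put $g_i+f_i(y)$ in row $y$ and column $y-v_i$.

As the action is free and the $v_i$ are distinct, no cell is filled twice, and there are $d$ entries in every row and column. Each element of $\G$ is used once. The sums of row $y$ and of column $y$ are obtained by adding $g_1+\cdots+g_d$ to the two expressions in \eqref{eq:two}.
\end{proof}

The following theorem will be used several times.

\begin{thm}[M.~Hall \cite{Hall}]\label{thm:Hall}
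Let $K$ be a finite abelian group, let $B$ be a set with $|B|=|K|$, and let $\varphi\colon B\to K$ be a function such that $\sum_{y\in B}\varphi(y)=0$. Then there are bijections $\beta,\gamma\colon B\to K$ such that $\beta-\gamma=\varphi$.
\end{thm}

Taking for $\varphi$ the identity map of $K$, we recover Paige's theorem on complete mappings \cite{P} in the following form.

\begin{cor}\label{cor:Paige}
If $K\in\GG$, there are permutations $\kappa_1,\kappa_2,\kappa_3$ of $K$ with $\kappa_1+\kappa_2+\kappa_3=0$.
\end{cor}

\section{Direct constructions of square arrays}\label{sec:square}

Throughout this section $2\leq d\leq e$, the group $\G$ has order $dec$, and $H$ is a subgroup of $\G$ of index $d$. Such a subgroup exists because $\G$ is abelian, and for the same reason $H$ has a subgroup of order $e$.

The constructions start from a few basic diagonals and add further diagonals whose signs cancel. This way of extending an array is familiar from Heffter arrays, see \cite{ADDY,CMPP}. The use of complete mappings for an odd number of summands follows \cite{C1,CH}. The next two propositions overlap with cases treated in \cite{MP1,MP2}; we include their proofs, which are short.

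\begin{prop}\label{prop:even}
If $d$ is even, there exists an $\MRS^{\square}_\G(e;d;c)$.
\end{prop}

\begin{proof}
Let $E$ be a subgroup of $H$ of order $e$, acting on $Y=H$ by translation. Choose any distinct $v_1,\ldots,v_d\in E$ and set $f_i(y)=(-1)^iy$. The sums in \eqref{eq:two} are $0$ and $\sum_i(-1)^iv_i$, so Lemma \ref{lem:diag} applies.
\end{proof}

\begin{prop}\label{prop:odd1}
If $d$ is odd, $\G\in\GG$ and $e$ is not a power of $2$, there exists an $\MRS^{\square}_\G(e;d;c)$.
\end{prop}

\begin{proof}
Since $d$ is odd, $H=P\oplus O$, where $P$ is the Sylow $2$-subgroup of $\G$ and $O$ has odd order. Let $\kappa_1,\kappa_2,\kappa_3$ be permutations of $P$ as in Corollary \ref{cor:Paige}. Let $E$ be a subgroup of $H$ of order $e$, acting on $Y=H$ by translation. By the hypothesis on $e$, the subgroup $E\cap O$ has at least three elements. So we can choose distinct $v_1,\ldots,v_d\in E$ with $v_1,v_2,v_3\in O$. For $y=x+o$, with $x\in P$ and $o\in O$, define
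$$f_1(y)=\kappa_1(x)+o,\qquad f_2(y)=\kappa_2(x)+o,\qquad f_3(y)=\kappa_3(x)-2o,$$
and set $f_i(y)=(-1)^iy$ for $4\leq i\leq d$. All these maps are bijections. As $d-3$ is even, the sums in \eqref{eq:two} are
$$0\qquad\text{and}\qquad v_1+v_2-2v_3+\sum_{i=4}^d(-1)^iv_i.$$
The result follows from Lemma \ref{lem:diag}.
\end{proof}

When $e$ is a power of $2$, the first three diagonals cannot be separated by elements of odd order, and we need an additional ingredient. Set
$$V=\Z_2\oplus\Z_2,\qquad u_1=(1,0),\qquad u_2=(0,0),\qquad u_3=(0,1).$$

\begin{defi}
A \emph{balanced triple} on a group $A$ consists of three bijections $f_1,f_2,f_3\colon V\times X\to A$, for some set $X$, such that
\begin{equation}\label{eq:triple}
\sum_{i=1}^3 f_i(y,x)=0\qquad\text{and}\qquad\sum_{i=1}^3 f_i(y+u_i,x)=0
\end{equation}
for all $y\in V$ and $x\in X$.
\end{defi}

\begin{lem}\label{lem:base}
The groups $\Z_{2h}\oplus\Z_2$, with $h\geq 1$, and $\Z_2\oplus\Z_2\oplus\Z_2$ have a balanced triple.
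\end{lem}

\begin{proof}
For $\Z_{2h}\oplus\Z_2$, let $X=\{0,\ldots,h-1\}$. Write $y=(y_1,y_2)$ with $y_1,y_2\in\{0,1\}$ and define
\begin{align*}
f_1(y,x)&=(x+y_2h,\ y_1+y_2),\\
f_2(y,x)&=(x+y_1+y_2h,\ y_1),\\
f_3(y,x)&=(-2x-y_1,\ y_2).
\end{align*}
Both $x+y_2h$ and $2x+y_1$ run once through $\{0,\ldots,2h-1\}$, so these maps are bijections. Their sum is $(2y_2h,\,2y_1+2y_2)=(0,0)$. Replacing $y$ by $y+u_1$ in $f_1$ adds $(0,1)$ to its value, and so does replacing $y$ by $y+u_3$ in $f_3$. Hence the second identity in \eqref{eq:triple} also holds.

For the second group, we use the additive group of the field $\mathbb F_8$. Fix $\lambda\in\mathbb F_8\setminus\{0,1\}$, and let $X$ be a set of representatives of the cosets of $\{0,1,\lambda,1+\lambda\}$. Put $z=y_1+y_2\lambda+x$ and
$$f_1(y,x)=\lambda z,\qquad f_2(y,x)=(\lambda+1)z,\qquad f_3(y,x)=z.$$
These are bijections with sum $0$. Replacing $y$ by $y+u_1$ in $f_1$, or by $y+u_3$ in $f_3$, adds $\lambda$ to the value. Again \eqref{eq:triple} holds.
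\end{proof}

The next lemma lifts a balanced triple from a quotient. Similar liftings are used for full rectangles in \cite{C2,YFL}.

\begin{lem}\label{lem:lift}
Let $K\in\GG$ be a subgroup of $A$. If $A/K$ has a balanced triple, then so does $A$.
\end{lem}

\begin{proof}
Let $f_1,f_2,f_3\colon V\times X\to A/K$ be a balanced triple, and fix $x\in X$. Consider the bipartite graph with vertices $R_y$ and $C_y$, for $y\in V$, in which $R_y$ is joined to $C_{y+u_i}$ by an edge labelled $f_i(y,x)$, for $i=1,2,3$. This graph is $K_{4,4}$ minus a perfect matching, so it is connected. By \eqref{eq:triple}, the labels at each vertex have sum $0$ in $A/K$.

Replace each label by a representative in $A$, so that the sum at each vertex lies in $K$. Take a rooted spanning tree and visit the vertices other than the root in order of decreasing distance from the root. At each of them, add an element of $K$ to the label of the edge to its parent so that the sum at that vertex becomes $0$. In the end the sum at the root is also $0$, because the sums at the vertices $R_y$ and the sums at the vertices $C_y$ have the same total.

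Doing this for every $x$, we obtain representatives $\tilde f_i(y,x)\in A$ of $f_i(y,x)$ that satisfy \eqref{eq:triple} in $A$. Let $\kappa_1,\kappa_2,\kappa_3$ be permutations of $K$ as in Corollary \ref{cor:Paige}. Then the maps
$$V\times(X\times K)\to A,\qquad (y,(x,z))\mapsto \tilde f_i(y,x)+\kappa_i(z),$$
form a balanced triple on $A$.
\end{proof}

\begin{prop}\label{prop:triple}
Every group $A$ with a noncyclic Sylow $2$-subgroup has a balanced triple.
\end{prop}

\begin{proof}
Applying Lemma \ref{lem:lift} to the largest subgroup of odd order, we may assume that $A$ is a $2$-group. Write $A=\Z_{n_1}\oplus\cdots\oplus\Z_{n_r}$, with $r\geq 2$ and $2\leq n_1\leq\cdots\leq n_r$, and argue by induction on $|A|$. The groups that are not covered by Lemma \ref{lem:base} fall into three families, and in each of them we choose a subgroup $K$:
\begin{itemize}
\item if $r\geq 4$, let $K=\Z_{n_1}\oplus\Z_{n_2}$;
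\item if $r=3$ and $n_3\geq 4$, let $K=\Z_{n_1}\oplus 2\Z_{n_3}$;
\item if $r=2$ and $n_1\geq 4$, let $K=\{x\in A\mid 2x=0\}$.
\end{itemize}
In each case both $K$ and $A/K$ are noncyclic. So $A/K$ has a balanced triple by induction, and Lemma \ref{lem:lift} applies.
\end{proof}

\begin{prop}\label{prop:odd2}
If $d$ is odd, $\G\in\GG$ and $e$ is a power of $2$, there exists an $\MRS^{\square}_\G(e;d;c)$.
\end{prop}

\begin{proof}
Since $e\geq d\geq 3$, we have $e\geq 4$. The subgroup $H$ contains the Sylow $2$-subgroup of $\G$, which is nontrivial and hence noncyclic. By Proposition \ref{prop:triple}, there is a balanced triple $f_1,f_2,f_3\colon V\times X\to H$, with $|X|=ec/4$.

Let $E'$ be the elementary abelian $2$-group of order $e/4$ and identify $X$ with $E'\times\{1,\ldots,c\}$. Then $E=V\oplus E'$ acts freely on $Y=V\times X$ by translation. Choose distinct $v_1,\ldots,v_d\in E$ with $v_i=u_i$ for $i=1,2,3$. By \eqref{eq:triple}, the maps $f_1,f_2,f_3$ contribute $0$ to both sums in \eqref{eq:two}.

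Fix an involution $\iota\in H$. For each even $i$ with $4\leq i<d$, the element $w=v_i+v_{i+1}$ has order $2$. Thus $Y$ splits into pairs $\{y,y+w\}$, just as $H$ splits into cosets of $\langle\iota\rangle$. Matching the pairs with the cosets, we get a bijection $f_i\colon Y\to H$ such that
$$f_i(y+w)=f_i(y)+\iota\qquad\text{for all }y\in Y.$$
Set $f_{i+1}=-f_i$. These two maps contribute $0$ to the first sum in \eqref{eq:two}, and $f_i(y+v_i)-f_i(y+v_i+w)=\iota$ to the second. So both sums are constant, and Lemma \ref{lem:diag} applies.
\end{proof}

\begin{ex}
Let $\G=\Z_3\oplus\Z_4\oplus\Z_2$, and write its elements as strings of three digits. Lemma \ref{lem:base} with $h=2$ gives the following $\MRS^{\square}_\G(4;3;2)$, in which $\omega=\delta=000$.
$$\begin{array}{|c|c|c|c|}\hline
100&200&000& \\\hline
201&120& &021\\\hline
001& &111&230\\\hline
 &020&231&131\\\hline
\end{array}
\hspace{1.5cm}
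\begin{array}{|c|c|c|c|}\hline
110&220&010& \\\hline
221&130& &031\\\hline
011& &121&210\\\hline
 &030&211&101\\\hline
\end{array}$$
\end{ex}

\section{Arrays with two entries in each column}\label{sec:two}

In this section we show that the conditions of Proposition \ref{prop:nec2} are sufficient. Every row will take one entry from each coset of a subgroup $H$ of index $s$. We first use three cosets to make the row sums constant modulo a small subgroup $J$. Two more cosets then remove the remaining error, by means of Hall's theorem. The error has to avoid one value of $J$, since otherwise the two entries of some column would fall in the same row.

\begin{lem}\label{lem:three}
Let $H=\langle\delta\rangle\oplus A$, where $\delta$ has order $q=2^t\geq 2$ and $A$ has even order. Let $\iota$ be an involution of $A$, and set $J=\langle\delta,\iota\rangle$. Then there exist a set $Y$, a partition of $Y$ into blocks of size $2q$, and bijections $\pi,\alpha,\alpha'\colon Y\to H$ such that:
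\begin{itemize}
\item[(1)] $\pi(B)=\delta-\pi(B)$ and $\alpha(B)=\alpha'(B)$ for every block $B$;
\item[(2)] $\alpha(y)\neq\alpha'(y)$ for every $y\in Y$;
\item[(3)] the function $\rho=\pi+\alpha-\alpha'$ takes its values in $J\setminus\{\delta+\iota\}$.
\end{itemize}
\end{lem}

\begin{proof}
Since $q$ is even, it makes sense to speak of even and odd elements of $\Z_q$. We distinguish three cases according to the Sylow $2$-subgroup $P$ of $A$.

Case 1: $|P|=2$. Here $A=\langle\iota\rangle\oplus O$, with $O$ of odd order. Let $Y=\Z_q\times\{0,1\}\times O$, the blocks being the sets $B_o=\Z_q\times\{0,1\}\times\{o\}$. Define
\begin{align*}
\alpha(i,0,o)&=i\delta+o, & \alpha'(i,0,o)&=\alpha(i,1,o),\\
\alpha(i,1,o)&=i\delta+\iota-o, & \alpha'(i,1,o)&=\alpha(i-1,0,o).
\end{align*}
These are bijections and $\alpha(B_o)=\alpha'(B_o)$. The difference $\alpha-\alpha'$ equals $\iota+2o$ at $(i,0,o)$ and $\delta+\iota-2o$ at $(i,1,o)$, so it never vanishes.

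The subgroup $J_0=\langle2\delta,\iota\rangle$ has order $q$. Let $\pi$ map the $q$ points $(i,0,o)$ onto $J_0-2o$ and the $q$ points $(i,1,o)$ onto $\delta+J_0+2o$. As $o$ varies, these sets are all the cosets of $J_0$ in $H$, so $\pi$ is a bijection. The map $x\mapsto\delta-x$ interchanges the two cosets that form $\pi(B_o)$. Finally, $\rho$ takes its values in $J_0$, which does not contain $\delta+\iota$.

Case 2: $P$ is noncyclic. The elements of $A$ have sum $0$, so Theorem \ref{thm:Hall} gives permutations $\beta,\gamma$ of $A$ with $\beta(x)-\gamma(x)=-x$. Let $Y=\Z_q\times A$. Split $A$ into pairs $\{x,x'\}$ in any way, and take the sets $\Z_q\times\{x,x'\}$ as blocks. Define
\begin{equation}\label{eq:maps}
\pi(i,x)=i\delta+(-1)^ix,\qquad
\alpha(i,x)=\begin{cases} i\delta+\beta(x)&\text{if $i$ is even,}\\ i\delta+\gamma(x)&\text{if $i$ is odd,}\end{cases}\qquad
\alpha'(i,x)=\alpha(i-1,x).
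\end{equation}
These are bijections. Condition (1) holds by the definition of $\alpha'$ and because $\delta-\pi(i,x)=\pi(1-i,x)$. Moreover,
$$\alpha(i,x)-\alpha'(i,x)=\delta-(-1)^ix\neq 0\qquad\text{and}\qquad\rho(i,x)=(i+1)\delta\in\langle\delta\rangle,$$
which gives (2) and (3).

Case 3: $P$ is cyclic of order at least $4$. Take $a\in A$ of order $4$, so that $2a=\iota$. For $x\in A$, set $x^*=x$ if $x\neq-a$, and set $(-a)^*=a$. Then $\sum_{x\in A}x^*=\iota+2a=0$. By Theorem \ref{thm:Hall}, there are permutations $\beta,\gamma$ of $A$ with $\beta(x)-\gamma(x)=-x^*$.

Define $Y$ and its blocks as in Case 2, taking $\{a,-a\}$ as one of the pairs. Define $\alpha$ and $\alpha'$ by \eqref{eq:maps}, so that
$$\alpha(i,x)-\alpha'(i,x)=\delta-(-1)^ix^*\neq0.$$
For $x\neq\pm a$, define $\pi(i,x)$ by \eqref{eq:maps} as well. All the conditions then hold outside the block $B=\Z_q\times\{a,-a\}$, exactly as in Case 2. On $B$ we set
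$$\pi(i,a)=i\delta+a,\qquad \pi(i,-a)=(i+1)\delta-a.$$
Thus $\pi(B)=\langle\delta\rangle+\{a,-a\}$. This is the set of elements not yet used by $\pi$, and it is invariant under $x\mapsto\delta-x$. The values of $\rho$ on $B$ are as follows:
$$\begin{array}{c|cc}
 & i\text{ even} & i\text{ odd}\\\hline
x=a & (i+1)\delta & (i+1)\delta+\iota\\
x=-a & (i+2)\delta+\iota & (i+2)\delta
\end{array}$$
They all lie in $J$. Whenever $\iota$ appears, the coefficient of $\delta$ is even, so none of them equals $\delta+\iota$.
\end{proof}

\begin{prop}\label{prop:two}
Let $s\geq5$ be odd, let $ms=2n$, and let $\G$ be a group of order $msc$. Suppose that $\G$ has a cyclic direct summand of order $q=2^t\geq2$ and that $2q$ divides $m$. Then there exists an $\MRS_\G(m,n;s,2;c)$.
\end{prop}

\begin{proof}
Let $\delta$ generate the given summand, and let $H$ be a subgroup of $\G$ of index $s$. Since $s$ is odd, $H$ contains $\delta$, and so $H=\langle\delta\rangle\oplus A$ for some subgroup $A$. The order of $A$ is $mc/q$, which is even. We apply Lemma \ref{lem:three}, keep its notation, and put $\alpha_1=\alpha$ and $\alpha_1'=\alpha'$.

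As $\delta\notin 2H$, the map $x\mapsto\delta-x$ has no fixed points on $H$. So, for every block $B$, the set $\pi(B)$ consists of $q$ pairs with sum $\delta$. Together with $\alpha(B)=\alpha'(B)$, this gives
$$\sum_{y\in B}\big(\delta+\iota-\rho(y)\big)=2q(\delta+\iota)-q\delta=0.$$
Since $|B|=2q=|J|$, Theorem \ref{thm:Hall} provides bijections $\beta_B,\gamma_B\colon B\to J$ with $\beta_B-\gamma_B=\delta+\iota-\rho$ on $B$. There are as many blocks as cosets of $J$ in $H$, so we may assign to each block $B$ its own coset $h_B+J$. Set $r=(s-1)/2\geq 2$ and, for $y\in B$, define
\begin{align*}
\alpha_2(y)&=h_B+\beta_B(y), & \alpha_2'(y)&=h_B+\gamma_B(y),\\
\alpha_j(y)&=\alpha_2(y), & \alpha_j'(y)&=\alpha_2(y)+\iota\qquad(3\leq j\leq r).
\end{align*}
For every $j$ with $1\leq j\leq r$, the maps $\alpha_j$ and $\alpha_j'$ are bijections from $Y$ to $H$ such that
\begin{equation}\label{eq:pairs}
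\alpha_j(B)=\alpha_j'(B)\ \text{ for every block }B,\qquad \alpha_j(y)\neq\alpha_j'(y)\ \text{ for every }y\in Y.
\end{equation}
For $j=2$, the second property is a consequence of Lemma \ref{lem:three}(3).

Since $\G/H$ has odd order, we can choose coset representatives $0,\pm g_1,\ldots,\pm g_r$. For $y\in Y$, let
$$R_y=\{\pi(y)\}\cup\big\{g_j+\alpha_j(y),\ \ \delta-g_j-\alpha_j'(y)\ \big|\ 1\leq j\leq r\big\}.$$
Each $R_y$ has one element in every coset of $H$, and these sets partition $\G$. The sum of the elements of $R_y$ is
$$r\delta+\rho(y)+\big(\delta+\iota-\rho(y)\big)+(r-2)\iota=(r+1)\delta+(r-1)\iota,$$
which does not depend on $y$.

We claim that, if $x\in R_y$, then $\delta-x\in R_{y'}$ for some $y'\neq y$ in the same block as $y$. If $x=\pi(y)$, this follows from Lemma \ref{lem:three}(1) and from $x\neq\delta-x$. If $x=g_j+\alpha_j(y)$, then $y'$ is the point with $\alpha_j'(y')=\alpha_j(y)$. If $x=\delta-g_j-\alpha'_j(y)$, then $y'$ is the point with $\alpha_j(y')=\alpha'_j(y)$. In both cases the claim follows from \eqref{eq:pairs}.

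Now split the $mc/2q$ blocks into $c$ families of $m/2q$ blocks each. A family determines $m$ sets $R_y$, and by the claim their union consists of $ms/2=n$ pairs $\{x,\delta-x\}$. Form an $m\times n$ array with one row for each of these sets and one column for each of these pairs, and place every element in the row and the column that contain it. By the claim, no cell is filled twice. The $c$ arrays so obtained form an $\MRS_\G(m,n;s,2;c)$.
\end{proof}

\begin{ex}
Let $\G=\Z_5\oplus\Z_2\oplus\Z_2$, $\delta=010$ and $\iota=001$. The construction of Proposition \ref{prop:two} gives the following $\MRS_\G(4,10;5,2;1)$, whose rows have sum $011$ and whose columns have sum $010$.
$$\begin{array}{|c|c|c|c|c|c|c|c|c|c|}\hline
000& &100& &411& &200&300& & \\\hline
 &001& &110& &401& &210&311& \\\hline
010& & &400&101& & & &201&301\\\hline
 &011&410& & &111&310& & &211\\\hline
\end{array}$$
\end{ex}

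\section{Conclusions}\label{sec:conc}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that an $\MRS_\G(m,n;s,k;c)$ exists and that $s$ and $k$ are not both even. If $s,k\geq3$, then (2) holds by Proposition \ref{prop:nec1}. Otherwise, up to transposition, $k=2$ and $s$ is odd. Then (3) holds by Proposition \ref{prop:nec2}, since $nk=ms$.

For the converse, set $d=\gcd(s,k)$ and write $s=ds'$ and $k=dk'$. From $ms'=nk'$ we get $m=k'e$ and $n=s'e$ for some integer $e$, and $k\leq m$ gives $d\leq e$. Note that $|\G|=de\cdot s'k'c$. We consider four cases.

Case 1. Let $s$ and $k$ be even. Then $d$ is even, and Proposition \ref{prop:even} gives an $\MRS^{\square}_\G(e;d;s'k'c)$. We conclude by Lemma \ref{lem:glue}(2), with $u=k'$ and $w=s'$.

Case 2. Let $\G\in\GG$ and let $d\geq 3$ be odd. An $\MRS^{\square}_\G(e;d;s'k'c)$ exists by Proposition \ref{prop:odd1} or Proposition \ref{prop:odd2}, and we conclude as in Case 1.

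Case 3. Let $\G\in\GG$, $s,k\geq 3$ and $d=1$. By Theorem \ref{thm:YFL} there exists an $\MRS_\G(k,s;ec)$. We apply Lemma \ref{lem:glue}(1) with $u=e$.

Case 4. Let (3) hold. Up to transposition, $k=2$ and $s\geq5$ is odd. Since $2^{t+1}$ divides $nk=ms$, it divides $m$, and Proposition \ref{prop:two} applies.
\end{proof}

For a single array the answer takes a simpler form.

\begin{cor}
Let $m,n,s,k$ satisfy \eqref{eq:adm} and let $\G$ be an abelian group of order $nk$. There exists an $\MRS_\G(m,n;s,k;1)$ if and only if either $s$ and $k$ are both even, or $\G\in\GG$ and $\{s,k\}\neq\{2,3\}$.
\end{cor}

\begin{proof}
If one of $s,k$ equals $2$, then $\G$ has even order. A group of even order has a cyclic direct summand of order $2^t\geq 2$, with $2^{t+1}$ dividing the order of the group, exactly when its Sylow $2$-subgroup is noncyclic. The statement now follows from Theorem \ref{thm:main}.
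\end{proof}

Theorem \ref{thm:main} does not prescribe the two magic constants. It would be interesting to determine all the pairs $(\omega,\delta)$ that can occur, and in particular to decide whether $\omega=\delta=0$ can always be achieved in case (2).

\begin{thebibliography}{99}

\bibitem{ADDY} D.S. Archdeacon, J.H. Dinitz, D.M. Donovan and E.\c{S}. Yaz{\i}c{\i}, \emph{Square integer Heffter arrays with empty cells}, Des. Codes Cryptogr. \textbf{77} (2015), 409--426.

\bibitem{C1} S. Cichacz, \emph{Zero sum partition into sets of the same order and its applications}, arXiv:1702.07859.

\bibitem{C2} S. Cichacz, \emph{Partition of Abelian groups into zero-sum sets by complete mappings and its application to the existence of a magic rectangle set}, arXiv:2408.07411.

\bibitem{CH} S. Cichacz and T. Hinc, \emph{A magic rectangle set on Abelian groups}, arXiv:1804.00321.

\bibitem{CMPP} S. Costa, F. Morini, A. Pasotti and M.A. Pellegrini, \emph{A generalization of Heffter arrays}, J. Combin. Des. \textbf{28} (2020), 171--206.

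\bibitem{E} A.B. Evans, \emph{Magic rectangles and modular magic rectangles}, J. Statist. Plann. Inference \textbf{51} (1996), 171--180.

\bibitem{F} D. Froncek, \emph{Magic rectangle sets of odd order}, Australas. J. Combin. \textbf{67} (2017), 345--351.

\bibitem{Hall} M. Hall, \emph{A combinatorial problem on abelian groups}, Proc. Amer. Math. Soc. \textbf{3} (1952), 584--587.

\bibitem{KL} A. Khodkar and D. Leach, \emph{Magic rectangles with empty cells}, arXiv:1809.08605.

\bibitem{MP1} F. Morini and M.A. Pellegrini, \emph{Magic partially filled arrays on abelian groups}, arXiv:2209.10246.

\bibitem{MP2} F. Morini and M.A. Pellegrini, \emph{On a conjecture by Sylwia Cichacz and Tomasz Hinc, and a related problem}, Discrete Appl. Math. (2025).

\bibitem{P} L.J. Paige, \emph{A note on finite abelian groups}, Bull. Amer. Math. Soc. \textbf{53} (1947), 590--593.

\bibitem{YFL} S. Yu, T. Feng and H. Liu, \emph{Existence of magic rectangle sets over finite abelian groups}, arXiv:2410.23662.

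\end{thebibliography}

\end{document}
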